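\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\AAA{\mathbb{A}}
\newcommand\Ad{\mathbf{A}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}

\DeclareMathOperator\Br{Br}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\ord{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}

\begin{document}

\title[Strong approximation without descent]
{Strong approximation for a quartic norm equation, without descent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Derenthal and Wei on strong
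  approximation with Brauer--Manin obstruction for the variety
  $c(t^2-a)=N_{K/k}(z)$, where $K/k$ is a quartic extension of number
  fields containing $\sqrt a$. Using Dirichlet's theorem, we find one
  affine quadric inside the variety that meets a given adelic
  neighborhood. The proof works off finite places as well, and it uses
  at most one element of the Brauer group, an explicit quaternion algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K/k$ be an extension of number fields of degree $4$, and let
$a,c \in k^\times$, where $a$ is a square in $K$ but not in $k$. This note
is about strong approximation on the variety $X \subset \AAA^5_k$ with
equation
\begin{equation}\label{eq:X}
  c(t^2-a) = N_{K/k}(z).
\end{equation}
This variety is swept out by three-dimensional affine quadrics. We show
that the required rational points can be found on a single, suitably
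chosen one.

\subsection*{Background}

The Hasse principle and weak approximation for \eqref{eq:X} are due to
Browning and Heath-Brown \cite{BHB12} for $k=\QQ$, and to Derenthal,
Smeets and Wei \cite[Theorem~1]{DSW15} for arbitrary $k$. The latter proof
fibers an open subset of $X$ in quadrics over a conic.

The Brauer--Manin obstruction to strong approximation was introduced by
Colliot-Th\'el\`ene and Xu \cite{CTX09}. Derenthal and Wei
\cite[Theorem~1.1]{DW17} proved that it is the only obstruction for $X$,
off any archimedean place at which $t$ is unbounded. They apply descent
theory \cite{CTS87}, take the equations of the universal torsors from
\cite{DSW15}, and fiber the resulting seven-dimensional varieties over
$\AAA^4_k$. They conclude with the fibration theorem
\cite[Proposition~3.1]{CTX13}, strong approximation for affine space minus
a subset of codimension two \cite{Wei21}, a sign analysis at real places,
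and strong approximation for quadrics. By a separate computation of
$\Br(X)$, they show that there is no obstruction if $K/k$ is cyclic or not
Galois \cite[Proposition~4.4, Corollary~4.5]{DW17}.

We know of no other proof in the literature. The unconditional theorem of
Cao, Wei and Xu \cite[Theorem~1.1]{CWX18} on equations $P(t)=N_{K/k}(z)$
does not apply: for irreducible $P$, it needs $K$ to embed into
$k[t]/(P(t))$, and here the inclusion goes the other way.

\subsection*{The result}

We call $K/k$ \emph{biquadratic} if $K=k(\sqrt a,\sqrt d)$ for some
$d \in k^\times$.

\begin{theorem}\label{thm:main}
  Let $X$ be defined by \eqref{eq:X}, and let $v_0$ be a place of $k$ such
  that $t$ is unbounded on $X(k_{v_0})$. Then $X$ satisfies strong
  approximation with Brauer--Manin obstruction off $v_0$. More precisely,
  if $X(\Ad_k) \ne \emptyset$, then $X(k)$ is dense in the image in
  $X(\Ad_k^{v_0})$ of
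  \begin{enumerate}
  \item[(a)] $X(\Ad_k)$, if $K/k$ is not biquadratic;
  \item[(b)] $X(\Ad_k)^\beta$, if $K/k$ is biquadratic, where $\beta$ is
    the quaternion algebra of Lemma~\ref{lem:brauer}.
  \end{enumerate}
\end{theorem}

For archimedean $v_0$, this gives Theorem~1.1 and Corollary~4.5 of
\cite{DW17}. The other family studied in \cite{DW17}, products of linear
polynomials over $\QQ$, depends on additive combinatorics and is not
treated here.

\subsection*{Techniques}

Let $L=k(\sqrt a)$. Every $w \in L$ of norm $c$ defines a quadric
\begin{equation*}
  Q_w \subset X, \qquad N_{K/L}(z) = w(t-\sqrt a).
\end{equation*}
These are the quadrics of \cite[\S 2]{DSW15}. Their parameter $w$ lies on
an affine conic, where strong approximation fails, so $w$ cannot be kept
integral. Our main observation is that this does little harm: away from a
fixed finite set of places, $Q_w$ contains local integral points of $X$ as
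soon as every prime that occurs to an odd power in the numerator of $w$
splits in $K$ (Lemma~\ref{lem:integral}).

By Dirichlet's theorem, we arrange that there is at most one such prime,
and the reciprocity law forces it to split. This device goes back to
Hasse's proof of the local-global principle for quadratic forms, and is
the origin of the fibration method. For fibrations with few non-split
fibers, see \cite{CTSk00} and \cite[Theorem~9.11]{HW16} in the case of
rational points, and \cite[Lemma~2.1]{WXZ24} for a related statement on
strong approximation. Our correction at an auxiliary place $v_1$ in
Section~\ref{sec:proof} is an elementary instance of the idea behind
Harari's formal lemma \cite{Har94}. None of these results is used below.

Of the ingredients of \cite{DW17} listed above, only the following
classical theorem remains; see \cite[Proposition~3.2]{CTX13}.

\begin{theorem}[Eichler, Kneser]\label{thm:quadric}
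  Let $\varphi$ be a non-degenerate quadratic form over $k$ in at least
  four variables that is isotropic over $k_{v_0}$. If the affine quadric
  $Q=\{\varphi=1\}$ has an adelic point, then $Q(k)$ is dense in
  $Q(\Ad_k^{v_0})$.
\end{theorem}

Our other tools are textbook results: Hilbert symbols and their product
formula, the global square theorem and Hasse's norm theorem for quadratic
extensions \cite[\S\S 63, 65, 71]{OM63}, the existence of a prime in every
ray class \cite[VII, \S 13]{Neu99}, and the residue criterion recalled in
the proof of Lemma~\ref{lem:brauer}.

\begin{terminology}
  We write $\Ad_k$ for the adeles of $k$, and $\Ad_k^{v_0}$ for the adeles
  without $v_0$-component. For $B \subset \Br(X)$, the set $X(\Ad_k)^B$
  consists of the adelic points $(x_v)$ with $\sum_v \inv_v \beta(x_v)=0$
  for all $\beta \in B$. \emph{Strong approximation with Brauer--Manin
  obstruction off $v_0$} means that $X(k)$ is dense in the image of
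  $X(\Ad_k)^{\Br(X)}$ in $X(\Ad_k^{v_0})$.

  Write $K=L(\sqrt d)$ with $d \in L^\times$, taking $d \in k^\times$ if
  $K/k$ is biquadratic. Let $N=N_{K/L}$, and let $y \mapsto \bar y$ be the
  conjugation of $L/k$. We keep this notation after tensoring with any
  $k$-algebra, in particular for $L_v=L \otimes_k k_v$ and
  $K_v=K \otimes_k k_v$. Points of $X(k_v)$ are pairs
  $(t,z) \in k_v \times K_v$. For finite $v$, let $X(\OO_v)$ be the set of
  those points for which $t$ and $z$ are integral over the valuation ring
  $\OO_v$ of $k_v$. Then $X(\Ad_k)$ is the restricted product of the
  $X(k_v)$ with respect to the $X(\OO_v)$. An element of $\Br(X)$ is
  locally constant on each $X(k_v)$, and zero on $X(\OO_v)$ for almost all
  $v$.

  The letters $\pp,\qq$ denote places of $L$, and $(\ ,\ )_v$ and
  $(\ ,\ )_\qq$ are the Hilbert symbols of $k_v$ and $L_\qq$, with values
  $\pm 1$. They are related by the projection formula
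  \begin{equation}\label{eq:projection}
    \prod_{\qq \mid v} (y,\lambda)_\qq = (y\bar y,\lambda)_v
    \qquad (y \in L_v^\times,\ \lambda \in k_v^\times).
  \end{equation}
\end{terminology}

\section{A family of quadrics}\label{sec:quadrics}

Over an algebraic closure of $k$, the four embeddings of $K$ give
coordinates $z_1,\dots,z_4$ in which $N(z)=z_1z_2$,
$\overline{N(z)}=z_3z_4$, and $X$ has the equation
$c(t^2-a)=z_1z_2z_3z_4$. Thus $X$ is smooth and geometrically integral. By
the implicit function theorem, the $k_v$-points of any non-empty Zariski
open subset are dense in $X(k_v)$.

On $U = X \cap \{t^2 \ne a\}$, the function
\begin{equation}\label{eq:h}
  h = \frac{N(z)}{t-\sqrt a} \in L \otimes_k k[U]
  \qquad\text{satisfies}\qquad h\bar h=c.
\end{equation}
It is not constant, as one sees by scaling $z_1$ and $z_3$ inversely.

Let $w \in L$ with $w\bar w=c$. The equation $N(z)=w(t-\sqrt a)$ implies
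\eqref{eq:X}, so it defines a closed $k$-subvariety $Q_w$ of $X$. Write
\begin{equation*}
  w^{-1}N(z) = \psi_w(z)-\varphi_w(z)\sqrt a
\end{equation*}
with quadratic forms $\psi_w,\varphi_w$ on the $k$-vector space $K$. Then
$Q_w$ is given by $t=\psi_w(z)$ and $\varphi_w(z)=1$, and is therefore
isomorphic to the quadric $\{\varphi_w=1\} \subset \AAA^4_k$. The form
$\varphi_w$ is non-degenerate, since
$2\sqrt a\,\varphi_w = z_3z_4/\bar w-z_1z_2/w$.

The next two lemmas contain the local information that we need on $Q_w$.

\begin{lemma}\label{lem:isotropic}
  If $t$ is unbounded on $X(k_v)$, then $\varphi_w$ is isotropic over
  $k_v$. In particular, $Q_w(k_v) \ne \emptyset$.
\end{lemma}

\begin{proof}
  Take $x=(t,z) \in X(k_v)$ with $|t|_v$ so large that
  $1-\sqrt a/t=\epsilon^2$ for some $\epsilon \in L_v^\times$. Then
  $x \in U(k_v)$ and $N(z)=h(x)t\epsilon^2$. Since $h(x)/w$ has norm $1$,
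  Hilbert's Theorem~90 (which is obvious if $L_v=k_v \times k_v$) gives
  $\eta \in L_v^\times$ with $h(x)=w\bar\eta/\eta$. Hence
  \begin{equation*}
    w^{-1}N(\eta z/\epsilon) = t\eta\bar\eta \in k_v^\times,
  \end{equation*}
  so $\eta z/\epsilon$ is a non-trivial zero of $\varphi_w$. Finally, a
  non-degenerate isotropic form represents $1$.
\end{proof}

\begin{lemma}\label{lem:integral}
  Let $v$ be a finite place such that $2,a,c,d$ are units at all
  $\qq \mid v$. Assume that each $\qq \mid v$ for which $\ord_\qq(w)$ is
  positive and odd splits in $K$. Then $Q_w(k_v)$ meets $X(\OO_v)$.
\end{lemma}

\begin{proof}
  The extension $K/L$ is unramified at each $\qq \mid v$. So an element of
  $L_\qq$ of valuation $m \ge 0$ is the norm of an integral element of
  $K \otimes_L L_\qq$ if $m$ is even or if $\qq$ splits in $K$. It
  therefore suffices to find $t \in \OO_v$ with
  \begin{equation*}
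    \ord_\qq\bigl(w(t-\sqrt a)\bigr) = \max\{\ord_\qq(w),0\}
    \qquad\text{for all $\qq \mid v$.}
  \end{equation*}
  If $w$ is a unit at all $\qq \mid v$, take $t=0$. Otherwise, because
  $w\bar w=c$ is a unit, $v$ splits into two primes $\qq,\bar\qq$ with
  $\ord_\qq(w)=m>0$ and $\ord_{\bar\qq}(w)=-m$. As $L_{\bar\qq}=k_v$, there
  is $t \in \OO_v$ with $\ord_{\bar\qq}(t-\sqrt a)=m$. Since $2\sqrt a$ is
  a unit, we then have $\ord_\qq(t-\sqrt a)=\ord_{\bar\qq}(t+\sqrt a)=0$,
  as required.
\end{proof}

\section{A quaternion algebra}\label{sec:brauer}

Theorem~\ref{thm:main} is vacuous if $X(\Ad_k)$ is empty, so assume from
now on that it is not. Then $U(k_v) \ne \emptyset$ for all $v$, and
\eqref{eq:h} shows that $c$ is everywhere locally a norm from $L$. By
Hasse's norm theorem, we can fix $\rho \in L^\times$ with
$\rho\bar\rho=c$. On $U$, put
\begin{equation*}
  u = 1+h/\rho, \qquad f = u\bar u \in k[U].
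\end{equation*}
From $\bar u = 1+\rho/h = u\rho/h$, we obtain
\begin{equation}\label{eq:hilbert90}
  f = u^2\rho/h, \qquad\text{and}\qquad
  h = \rho u/\bar u \quad\text{on } V := U \cap \{f \ne 0\}.
\end{equation}
Since $h$ is not constant, $f$ is not zero, and $V$ is dense in $X$.

\begin{lemma}\label{lem:brauer}
  If $K/k$ is biquadratic, then the class $\beta=(f,d) \in \Br(k(X))$
  belongs to $\Br(X)$.
\end{lemma}

\begin{proof}
  A class in $\Br(k(X))$ belongs to $\Br(X)$ if its residues along all
  prime divisors $D$ of the smooth variety $X$ vanish
  \cite[\S 3.7]{CTSk21}. For $\beta$, this means that $\ord_D(f)$ is even
  or that $d$ is a square in $k(D)$.

  By \eqref{eq:hilbert90}, $f$ becomes a square times a unit on the
  \'etale cover $U \times_k L$ of $U$. Hence $\ord_D(f)$ is even if $D$
  meets $U$.

  Otherwise, $t^2=a$ and $z_1z_2z_3z_4=0$ on $D$. For $i \ne j$, the locus
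  $\{t^2=a,\ z_i=z_j=0\}$ has codimension two in $X$. So exactly one $z_i$
  vanishes at a geometric generic point of $D$. This singles out one of
  the four $k$-embeddings of $K$ into an algebraic closure of $k(D)$. That
  embedding is Galois invariant over $k(D)$, so its image lies in $k(D)$.
  In particular, $d$ is a square in $k(D)$.
\end{proof}

\section{Choosing a quadric}\label{sec:proof}

We now prove the theorem. The classical step involving Dirichlet's theorem
is postponed to Proposition~\ref{prop:dirichlet}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  It is enough to prove (a) and (b). Let $(x_v) \in X(\Ad_k)$, orthogonal
  to $\beta$ in case (b). We have to find a rational point in a given
  neighborhood
  \begin{equation*}
    W = \prod_{v \in S} W_v \times \prod_{v \notin S} X(\OO_v)
  \end{equation*}
  of $(x_v)$. Here $S$ is a finite set containing $v_0$ and the
  archimedean places, $W_v \subset X(k_v)$ is open, and
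  $W_{v_0}=X(k_{v_0})$. We enlarge $S$ so that $2,a,c,d,\rho$ are units at
  all primes of $L$ not above $S$, and so that the following holds.
  \begin{itemize}
  \item In case (a), $S$ contains a place $v_1$ at which $d\bar d$ is not
    a square. Such a place exists because $d\bar d$ is not a square in
    $k$: if $d\bar d=s^2$ with $s \in k$, then $d/s=\eta/\bar\eta$ for some
    $\eta \in L^\times$, so $d/\eta^2=s/(\eta\bar\eta) \in k$, and $K/k$
    would be biquadratic.
  \item In case (b), $\beta$ vanishes on $X(\OO_v)$ for all $v \notin S$.
  \end{itemize}
  For $v \in S$, we move $x_v=(t_v,z_v)$ slightly inside $W_v$, keeping
  $\beta(x_v)$ fixed in case (b), so that $x_v \in V(k_v)$.

  \smallskip
  \emph{Step 1: there are $u_v \in L_v^\times$, for $v \in S$, such that}
  \begin{equation}\label{eq:local}
    h(x_v) = \rho u_v/\bar u_v \qquad\text{and}\qquad
    \prod_{v \in S}\prod_{\qq \mid v} (u_v,d)_\qq = 1.
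  \end{equation}
  By \eqref{eq:hilbert90}, $u_v=u(x_v)$ satisfies the first condition. In
  case (b), the product equals $\prod_{v \in S}(f(x_v),d)_v$ by
  \eqref{eq:projection}, and this is $1$ by orthogonality to $\beta$. In
  case (a), multiplying $u_{v_1}$ by $\lambda \in k_{v_1}^\times$ preserves
  the first condition. By \eqref{eq:projection}, it multiplies the product
  by $(d\bar d,\lambda)_{v_1}$, which takes both values $\pm 1$. So a
  suitable $\lambda$ gives the second condition.

  \smallskip
  \emph{Step 2: the choice of $w$.} By \eqref{eq:local} and
  Proposition~\ref{prop:dirichlet} below, we can write $u_v=\pi y_v^2$ for
  all $v \in S$, with $y_v \in L_v^\times$ and $\pi \in L^\times$. Among the
  primes not above $S$, the element $\pi$ has valuation $1$ at one prime
  $\pp$, which splits in $K$, and is a unit at all others. By weak
  approximation in the field $L$, choose $y \in L^\times$ that is close to
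  $y_v$ for all $v \in S$ and is a unit at $\pp$ and $\bar\pp$. Put
  \begin{equation*}
    w = \rho \cdot \frac{\pi}{\bar\pi} \cdot
    \Bigl(\frac{y}{\bar y}\Bigr)^2, \qquad\text{so that } w\bar w=c.
  \end{equation*}

  \smallskip
  \emph{Step 3: $Q_w(\Ad_k)$ meets $W$.} For $v \in S$, we have
  $w=\epsilon_v^2\,h(x_v)$ with $\epsilon_v = y\bar y_v/(\bar y y_v)$. Thus
  $N(\epsilon_vz_v)=w(t_v-\sqrt a)$, that is,
  $(t_v,\epsilon_vz_v) \in Q_w(k_v)$. Since $\epsilon_v \to 1$ as
  $y \to y_v$, this point lies in $W_v$ if $y$ was chosen close enough to
  $y_v$.

  At primes not above $S$ and different from $\pp,\bar\pp$, the valuation
  of $w$ is even. If $\bar\pp \ne \pp$, then $\ord_{\bar\pp}(w)=-1$. So the
  only prime not above $S$ at which the valuation of $w$ can be positive
  and odd is $\pp$, and $\pp$ splits in $K$. By Lemma~\ref{lem:integral},
  $Q_w(k_v)$ meets $X(\OO_v)$ for all $v \notin S$.

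  \smallskip
  By Lemma~\ref{lem:isotropic}, $\varphi_w$ is isotropic over $k_{v_0}$.
  Theorem~\ref{thm:quadric} now provides a point of $Q_w(k) \subset X(k)$
  in $W$.
\end{proof}

It remains to supply Hasse's argument.

\begin{prop}\label{prop:dirichlet}
  Let $S$ be a finite set of places of $k$, containing the archimedean
  ones, such that $2$ and $d$ are units at all primes of $L$ not above
  $S$. Let $u_v \in L_v^\times$, for $v \in S$, satisfy
  $\prod_{v \in S}\prod_{\qq \mid v}(u_v,d)_\qq=1$. Then there are
  $\pi \in L^\times$ and a prime $\pp$ of $L$ not above $S$ such that
  \begin{enumerate}
  \item[(i)] $u_v/\pi$ is a square in $L_v$ for all $v \in S$;
  \item[(ii)] $\ord_\pp(\pi)=1$, and $\pi$ is a unit at all other primes
    not above $S$;
  \item[(iii)] $\pp$ splits in $K$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Weak approximation gives $\pi_0 \in L^\times$ satisfying (i). Let
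  $\mathfrak a$ be the part of the fractional ideal $(\pi_0)$ that is prime
  to $S$. Let $\mathfrak m$ be a modulus consisting of the real places of
  $L$ and of high powers of the primes above $S$, so that every
  $\alpha \in L^\times$ with $\alpha \equiv 1 \pmod{\mathfrak m}$ is a
  square in $L_v$ for all $v \in S$. By Dirichlet's theorem, the ray class
  of $\mathfrak a$ modulo $\mathfrak m$ contains a prime
  $\pp=\alpha\mathfrak a$, with $\alpha \equiv 1 \pmod{\mathfrak m}$. Then
  $\pi=\alpha\pi_0$ satisfies (i) and (ii).

  By (i), the product of the symbols $(\pi,d)_\qq$ over all $\qq$ above $S$
  is $1$. At every other $\qq \ne \pp$, the symbol is $1$ because
  $2,\pi,d$ are units. The product formula gives $(\pi,d)_\pp=1$. Since
  $\pi$ is a uniformizer and $2,d$ are units at $\pp$, this says that $d$
  is a square in $L_\pp$, which is (iii).
\end{proof}

\section{An example}

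The condition imposed by $\beta$ in Theorem~\ref{thm:main}(b) cannot be
omitted.

\begin{example}
  Let $k=\QQ$ and $K=\QQ(\zeta)$ with $\zeta^2=i=\sqrt{-1}$, and let $X$ be
  given by $t^2+1=N_{K/\QQ}(z)$. Here $\sqrt a=i$, and we take $d=2$ and
  $\rho=1$. On $X(\RR)$, the coordinate $t$ is unbounded, and $\beta=(f,2)$
  vanishes. Hence the locally constant function
  $\sum_{v \ne \infty}\inv_v\beta$ on $X(\Ad_\QQ^\infty)$ is zero on the
  closure of $X(\QQ)$.

  The rational point $x=(0,\zeta)$ has $h(x)=1$ and $f(x)=4$, so
  $\beta(x)=0$. By \eqref{eq:projection}, the symbol $(5,2)$ is trivial
  over $\QQ_2(i)$. Therefore $(2+i)^2/5=N(\xi)$ for some
  $\xi \in \QQ_2(\zeta)$. The point $x_2=(0,\zeta\xi) \in X(\QQ_2)$ has
  $h(x_2)=(2+i)/(2-i)$ and $f(x_2)=16/5$, and $(16/5,2)_2=-1$. So the
  adelic point that equals $x_2$ at $2$ and $x$ at all other places cannot
  be approximated off $\infty$ by rational points.
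\end{example}

\end{document}
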